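\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Dfn}{Definition}[section]
\newtheorem{Exmp}{Example}[section]
\newtheorem{Rmk}{Remark}[section]
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\def\bC{{\mathbf C}}\def\bZ{{\mathbf Z}}\def\bP{{\mathbf P}}
\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}\def\cH{{\mathcal H}}\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}\def\cV{{\mathcal V}}
\def\gF{\mathfrak F}\def\gX{\mathfrak X}\def\gog{\mathfrak g}
\def\ovpsi{\overline{\psi}}
\def\Vab{\cV_{\rm ab}}\def\Vd{\cV^\dagger_{\rm ab}}
\def\QED{\hfill QED\par\medskip}
\def\Proof{{\it Proof}.\quad}

\begin{document}
\title{Abelian Conformal Field Theory on Curves\\ with Arbitrary Singularities}
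\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the $j=0$ ghost system of Andersen and Ueno from nodal curves to
all reduced curves. The ghost vacua remain a line bundle, and the connection
is defined along every vector field on the base which lifts to the family.
For any one-parameter smoothing we construct a logarithmic connection and
determine the order $\sigma$ to which the preferred section vanishes. When
the total space is smooth, we prove that all the connections have a regular
singularity if and only if the singular points are quasi-homogeneous, and
that a point of multiplicity $m$ and Milnor number $\mu$ contributes between
$(\mu-m+1)/8$ and $(\mu-m+1)/6$ to $\sigma$. Both bounds are sharp. The upper
one proves, for curves, the strong form of a conjecture of Eriksson and
Freixas i Montplet. Finally we show that the non-abelian vacua all keep their
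dimension only on nodal curves.
\end{abstract}

\tableofcontents

\section*{Introduction}

In \cite{AU} Andersen and Ueno attach a line bundle, the sheaf of ghost
vacua, to a family of pointed curves with formal coordinates. It carries a
connection, which depends on a bidifferential, and a preferred section, which
depends on a symplectic basis of homology. A fractional power of this bundle
cancels the curvature of the non-abelian theory of \cite{TUY}. The proofs in
\cite{AU} rest on sewing at a node, and the singular fibres which they cover
are nodal. At such a fibre the connection has a regular singularity
\cite[Theorem 4.2]{AU} and the preferred section has a finite non-zero limit
\cite[Theorem 6.7]{AU}.

We shall drop the restriction on the singularities and determine what becomes
of these statements. The line bundle and the connection survive for all
families of reduced curves (Theorems \ref{line} and \ref{conn}). For a
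smoothing over a disc with parameter $t$, the preferred section behaves like
$t^\sigma$, where $\sigma\ge0$ is zero exactly when the special fibre is
seminormal (Theorem \ref{pref}). Some bidifferential always gives a
logarithmic connection, with residue $-\sigma$ (Theorem \ref{log}). If the
total space is smooth, then every bidifferential gives a pole of order at most
two, and a double pole occurs if and only if some singular point is not
quasi-homogeneous (Theorem \ref{qh}). In this case $\sigma$ is a sum of local
terms $\sigma(f)$, and we prove
\[
\frac{\mu-m+1}{8}\ \le\ \sigma(f)\ \le\ \frac{\mu-m+1}{6}
\]
and list all cases of equality (Theorem \ref{bound}).

The identification of fermionic vacua with a determinant is a standard
argument, see \cite{KNTY}, \cite{BD} and, for singular curves in the
Grassmannian, \cite{SW}. We include it because we need the explicit form. For
smooth curves the link between the Virasoro algebra and the Hodge bundle is
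due to \cite{ADKP} and \cite{BS}, and the use of forms of the second kind
follows \cite{Lo}. The number $\sigma$ also has a history. For a smooth total
space it is Tan's invariant $\chi_F$ \cite{T}, and the base change conductor
of the Jacobian \cite{EHN}. It governs the degeneration of the Hodge metric
\cite{EFM}, \cite{EF}. The lower bound in Theorem \ref{pref}(3) is proved for
smooth total spaces in \cite[Theorem 1.1]{LT}.

In \cite{EF} the term $\sigma(f)$ is called the spectral genus, and the
inequality $\sigma(f)\le(\mu-1)/6$ is conjectured, as the curve case of a
strong secondary Durfee conjecture. It is proved there for irreducible and for
quasi-homogeneous germs, while for general plane curve germs only
$\sigma(f)<\mu/6$ is obtained. Theorem \ref{bound} settles this case of the
conjecture, and improves the conjectured bound whenever $m\ge3$. To our
knowledge Theorems \ref{log}, \ref{qh}, \ref{bound} and \ref{nonab} are new,
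as is Theorem \ref{conn} at non-nodal fibres. We do not generalize the
explicit sewing series of \cite{AU}, and none of our proofs uses it.

The paper is arranged as follows. In section 1 we shall prove a lemma on the
Fock space, which takes the place of sewing. In section 2 it is applied to the
sheaf of ghost vacua.

In section 3 we shall construct bidifferentials near an arbitrary singular
fibre and compute the connection.

In sections 4 and 5 we consider smoothings over a disc. The first deals with
the preferred section and the second with the poles of the connection.

In section 6 we shall prove the two bounds for $\sigma(f)$.

In section 7 we shall show that the passage to arbitrary singularities is
impossible for the vector bundles of \cite{TUY}.

\section{Fermion Fock Space}

Let $R$ be the ring of holomorphic functions on a polydisc. Put
\[
K=\bigoplus_{j=1}^N R((\xi_j)),\qquad K_+=\bigoplus_{j=1}^N R[[\xi_j]],\qquad
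\Omega=\bigoplus_{j=1}^N R((\xi_j))d\xi_j,
\]
and $(f,\eta)=\sum_j\Res f_j\eta_j$ for $f\in K$, $\eta\in\Omega$. Let
$\cF=\cF_N\otimes R$, where $\cF_N$ is the space of \cite[section 3]{AU}. It
carries operators $\psi[\eta]$ and $\ovpsi[f]$, which anticommute except for
the relation
\[
[\psi[\eta],\ovpsi[f]]_+=(f,\eta).
\]

We write $e_a$, $a\in I$, for the monomial forms $\xi_j^nd\xi_j$, and $e_a^*$
for the dual monomials $\xi_j^{-n-1}$. The coefficient of $e_a$ in $\eta$ is
denoted by $[\eta]_a$. Let $I_-$ index the monomial forms with a pole and
$I_2\subset I_-$ those with a pole of order at least two.

Suppose that $I_0\subset I$ differs from $I_-$ by a finite set. The
corresponding Maya diagrams give a vector $|I_0\rangle$, which is killed by
$\psi[e_a]$ for $a\notin I_0$ and by $\ovpsi[e_a^*]$ for $a\in I_0$. The
module $\cF$ is free on $|I_0\rangle$ over the exterior algebra of the
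remaining operators $\psi[e_a]$, $\ovpsi[e_a^*]$. For $I_0=I_-$ we get the
vacuum $|0\rangle$.

For a formal vector field $\ell=(\ell_j\,d/d\xi_j)$ with
$\ell_j\in R((\xi_j))$, let $L\eta=d(\iota_\ell\eta)$ be the Lie derivative.
The energy-momentum operator is the normally ordered sum
\[
T[\ell]=\sum_{a,b}[Le_a]_b\bigl(\ovpsi[e_a^*]\psi[e_b]
-\delta_{ab}1_{I_-}(b)\bigr),
\]
and it satisfies
\begin{equation}\label{comm}
[T[\ell],\psi[\eta]]=-\psi[L\eta],\qquad
[T[\ell],\ovpsi[f]]=-\ovpsi[\ell f].
\end{equation}

\begin{Lem}\label{fock}
Let $A\subset K$ and $W\subset\Omega$ be submodules with $(A,W)=0$. Assume that
\[
\eta\mapsto([\eta]_a)_{a\in I_0},\qquad f\mapsto((f,e_a))_{a\notin I_0}
\]
map $W$ and $A$ isomorphically onto the modules of finitely supported
families. Let $w_b$, $b\in I_0$, be the basis of $W$ with
$[w_b]_a=\delta_{ab}$ for $a\in I_0$.
\begin{enumerate}
\item $W$ is the annihilator of $A$.
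\item $\cF/(\psi[W]\cF+\ovpsi[A]\cF)$ is free of rank one on $|I_0\rangle$.
\item The functional $\langle\Phi|$ on this quotient with
$\langle\Phi|I_0\rangle=1$ satisfies
\[
\langle\Phi|T[\ell]|I_0\rangle=
\sum_b\bigl(1_{I_0}(b)[Lw_b]_b-1_{I_-}(b)[Le_b]_b\bigr).
\]
\end{enumerate}
\end{Lem}

\Proof (1) Let $\eta$ annihilate $A$. After subtracting an element of $W$ we
have $[\eta]_a=0$ for $a\in I_0$. Pairing with the basis of $A$ shows that the
other coefficients vanish too.

(2) The operators attached to $W$ and $A$ anticommute, so applying them to
$|I_0\rangle$ defines a map $\bigwedge(W\oplus A)\to\cF$. Filter $\cF$ by the
number of operators applied to $|I_0\rangle$. By our assumption the associated
graded map is bijective. Hence $\cF$ is free on $|I_0\rangle$ over
$\bigwedge(W\oplus A)$.

(3) If $b\notin I_0$ then $\psi[e_b]|I_0\rangle=0$. If $b\in I_0$ then
$\psi[e_b]|I_0\rangle=\psi[w_b]|I_0\rangle$ and $\langle\Phi|\psi[w_b]=0$, so
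that $\langle\Phi|\ovpsi[e_a^*]\psi[e_b]|I_0\rangle=[w_b]_a$. Now insert this
in the definition of $T[\ell]$. \QED

\section{Sheaf of Ghost Vacua}

\begin{Dfn}\label{family}
A {\it family of $N$-pointed reduced curves}
\[
\gF=(\pi:\cC\to\cB;s_1,\ldots,s_N;\xi_1,\ldots,\xi_N)
\]
consists of a proper flat map from a complex space to a connected complex
manifold, whose fibres $C_t$ are connected reduced curves of arithmetic genus
$g$, together with disjoint sections $s_j$ through smooth points of the fibres
and formal coordinates $\xi_j$ along them. We require that
$S=\sum s_j(\cB)$ meets every irreducible component of every fibre.
\end{Dfn}

Our statements are local on $\cB$, so we take $\cB$ to be a small polydisc
and $R=\cO(\cB)$. Let $\omega_{\cC/\cB}$ be the relative dualizing sheaf.
Laurent expansion gives inclusions
\[
A=\pi_*\cO_\cC(*S)\subset K,\qquad W=\pi_*\omega_{\cC/\cB}(*S)\subset\Omega,
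\]
and $(A,W)=0$ by the residue theorem. As in \cite{AU}, the dual ghost vacua
$\Vab(\gF)$ are the quotient $\cF/(\psi[W]\cF+\ovpsi[A]\cF)$, and the ghost
vacua $\Vd(\gF)$ are the functionals on this quotient.

The divisor $S$ is relatively ample, so Serre duality gives the following
facts. The sheaf $\cE=\pi_*\omega_{\cC/\cB}$ is locally free of rank $g$ and
commutes with base change. The pairing identifies $K/(A+K_+)=R^1\pi_*\cO_\cC$
with $\cE^*$, and $A\cap K_+=R$. A polar part is realized by an element of $W$
if and only if its residues add up to zero.

Let $o$ be the index of $d\xi_1/\xi_1$. After shrinking $\cB$ we can choose a
set $I_1=\{i_1,\ldots,i_g\}\subset I\setminus I_-$ such that the coefficients
$[\eta]_i$, $i\in I_1$, trivialize $\cE$. Put
\[
I_0=(I_-\setminus\{o\})\cup I_1,\qquad
|I_0\rangle=\ovpsi[e^*_{i_1}]\cdots\ovpsi[e^*_{i_g}]\psi[e_o]|0\rangle .
\]
By the facts above, an element of $W$ is freely determined by its coefficients
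in $I_0$. An element of $A$ is freely determined by its constant term at $s_1$
and its polar coefficients other than those of the $e_i^*$, $i\in I_1$. So
Lemma \ref{fock} applies, and the $w_i$, $i\in I_1$, are a basis of $\cE$.

\begin{Thm}\label{line}
For any family of $N$-pointed reduced curves, $\Vab(\gF)$ and $\Vd(\gF)$ are
invertible sheaves which commute with base change. There is a canonical
isomorphism $\Vd(\gF)\cong\det\cE$, under which $\langle\Phi|$ corresponds to
$\eta_1\wedge\cdots\wedge\eta_g$ when
\begin{equation}\label{det}
\langle\Phi|\ovpsi[f_1]\cdots\ovpsi[f_g]\psi[e_o]|0\rangle
=\det\bigl((f_k,\eta_l)\bigr)\quad\text{for all } f_k\in K .
\end{equation}
\end{Thm}

\Proof The first assertion is Lemma \ref{fock}(2), since the bases of $A$ and
$W$ and the generator $|I_0\rangle$ are compatible with base change.

The left side of \eqref{det} is alternating in the $f_k$. It vanishes if some
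$f_k$ lies in $A$, as we see by moving $\ovpsi[f_k]$ to the left. It vanishes
if some $f_k$ lies in $K_+$ and has no constant term at $s_1$, as we see by
moving it to the right. These elements span $A+K_+$, so we get an element of
$\det\cE$. The generator with $\langle\Phi|I_0\rangle=1$ gives the generator
$w_{i_1}\wedge\cdots\wedge w_{i_g}$. \QED

Let $C_t$ be smooth, let $\{\alpha,\beta\}$ be a symplectic basis of
$H_1(C_t,\bZ)$, and let $\omega_1,\ldots,\omega_g$ be the holomorphic forms
with $\int_{\beta_i}\omega_k=\delta_{ik}$. For $N=1$ the preferred section of
\cite[section 6]{AU} is the semi-infinite product of the $\omega_k$ and of
forms $\xi_1^{-n-1}d\xi_1+\cdots$, $n\ge1$. For purely polar $f_k$ the left
side of \eqref{det} is then a block triangular determinant, equal to
$\pm\det((f_k,\omega_l))$. For $N>1$ the section is defined by inserting
$|0\rangle$ at the other points, and we can use $f_k$ supported at $s_1$.
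Thus the preferred section corresponds to
$\omega_1\wedge\cdots\wedge\omega_g$, up to a sign which depends only on $g$.

\section{Bidifferentials and the Connection}

From now until section 7 we assume that the set $\cB^0$ of points with smooth
fibre is non-empty, hence dense. On a smooth fibre consider a symmetric
bidifferential $\omega$ whose only pole is a double pole of biresidue one on
the diagonal. Its expansion at $(s_j,s_k)$ has the form
\[
\omega=\frac{\delta_{jk}\,d\xi_j\,d\zeta_k}{(\xi_j-\zeta_k)^2}
+\sum_{m,n\ge1}c^{jk}_{mn}\,\xi_j^{m-1}\zeta_k^{n-1}d\xi_j\,d\zeta_k ,
\]
where $\zeta_k$ is the coordinate $\xi_k$ on the second factor. We also view
$c$ as a symmetric matrix $(c_{ab})$ indexed by $I\setminus I_-$.

\begin{Dfn}
A {\it bidifferential on $\gF$} is a choice of such an $\omega$ on every smooth
fibre, such that all the functions $c_{ab}$ extend holomorphically to $\cB$.
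\end{Dfn}

For $e_b=\xi_k^{-n-1}d\xi_k$, $n\ge1$, the coefficient of
$n\zeta_k^{n-1}d\zeta_k$ in $\omega$ is the form
\begin{equation}\label{yb}
y_b=e_b+\frac1n\sum_{j,m}c^{jk}_{mn}\,\xi_j^{m-1}d\xi_j .
\end{equation}
It has polar part $e_b$. Comparing the coefficients in $I_0$, we find on every
smooth fibre
\begin{equation}\label{yw}
y_b=w_b+\sum_{i\in I_1}[y_b]_i\,w_i .
\end{equation}

\begin{Lem}\label{bidiff}
Bidifferentials on $\gF$ exist locally on $\cB$, and form a torsor under
${\rm Sym}^2\cE$.
\end{Lem}

\Proof On a smooth fibre the bidifferentials form a torsor under
${\rm Sym}^2H^0(\omega_{C_t})$, so the block $(c_{ab})_{a,b\in I_1}$ can be any
symmetric matrix and it determines $\omega$. Suppose that this block is
holomorphic on $\cB$. By \eqref{yb} and \eqref{yw} the columns of $c$ indexed
by $I_1$ are holomorphic. By symmetry so are the rows indexed by $I_1$. A
second use of \eqref{yw} shows that all columns are holomorphic. \QED

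Let $W_0\subset W$ consist of the forms without residues along the $s_j$, and
let $M$ be the span of the $y_b$, $b\in I_2$. Then $W_0=\cE\oplus M$, and we
write $p_\omega:W_0\to\cE$ for the projection. The residue theorem, applied to
$f\omega$ in the second variable, shows that $df\in M$ for $f\in A$. Over
$\cB^0$ we therefore get a splitting
\[
H^1(C_t,\bC)=W_0/dA=\cE\oplus\overline M,\qquad \overline M=M/dA .
\]

Let $\Theta_\pi$ be the sheaf of vector fields on $\cB$ which lift to a
holomorphic vector field near each point of $\cC$. It equals $\Theta_\cB$ over
$\cB^0$, and for the families of \cite[section 4]{AU} it contains the
logarithmic vector fields used there. Since $R^1\pi_*\Theta_{\cC/\cB}(nS)=0$
for large $n$, a section $X$ of $\Theta_\pi$ has a lift $\tau$ to $\cC$ with
poles only along $S$. Its expansion is $X+\ell$, where $X$ acts on the
coefficients of Laurent series. Put
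\[
\tau f=Xf+\ell f,\qquad \tau\eta=X\eta+L\eta .
\]
Then $\tau A\subset A$ and $X(f,\eta)=(\tau f,\eta)+(f,\tau\eta)$. By Lemma
\ref{fock}(1) the operator $\tau$ preserves $W$, and hence $W_0$.

We define the connection by the formula of \cite[section 4]{AU}:
\begin{equation}\label{nabla}
\nabla^{(\omega)}_X\langle\Phi|=X\langle\Phi|+\langle\Phi|T[\ell]
+\frac16 b_\omega(\ell)\langle\Phi|,\qquad
b_\omega(\ell)=6\sum_{j,m,n}c^{jj}_{mn}\Res\ell_j\xi_j^{m+n-2}d\xi_j .
\end{equation}

\begin{Thm}\label{conn}
For $X\in\Theta_\pi$ the operator $\nabla_X^{(\omega)}$ acts on $\Vd(\gF)$ over
the whole of $\cB$ and does not depend on the lift $\tau$. On $\det\cE$ it is
given by
\begin{equation}\label{trace}
\nabla_X^{(\omega)}(\eta_1\wedge\cdots\wedge\eta_g)=
\sum_k\eta_1\wedge\cdots\wedge p_\omega(\tau\eta_k)\wedge\cdots\wedge\eta_g .
\end{equation}
\end{Thm}

\Proof By \eqref{comm}, the commutators of $X-T[\ell]$ with $\psi[\eta]$ and
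$\ovpsi[f]$ are $\psi[\tau\eta]$ and $\ovpsi[\tau f]$. Hence \eqref{nabla}
preserves $\Vd(\gF)$.

It is enough to check \eqref{trace} for the generator with
$\langle\Phi|I_0\rangle=1$. Exact forms have no residues, so Lemma
\ref{fock}(3) and \eqref{yw} give
\begin{align*}
\langle\Phi|T[\ell]|I_0\rangle
&=\sum_{i\in I_1}[Lw_i]_i+\sum_{b\in I_2}[L(w_b-e_b)]_b\\
&=\sum_{i\in I_1}\Bigl([Lw_i]_i-\sum_{b\in I_2}[Lw_i]_b[y_b]_i\Bigr)
+\sum_{b\in I_2}[L(y_b-e_b)]_b .
\end{align*}
The coefficients of $w_i$ in $I_0$ are constant, so $Lw_i$ and $\tau w_i$ have
the same coefficients in $I_0$. The large bracket is therefore
$[p_\omega(\tau w_i)]_i$. For $e_b=\xi_k^{-n-1}d\xi_k$, formula \eqref{yb} gives
\[
[L(y_b-e_b)]_b=-\sum_mc^{kk}_{mn}\Res\ell_k\xi_k^{m+n-2}d\xi_k .
\]
So the last sum is $-b_\omega(\ell)/6$, which proves \eqref{trace}.

Over $\cB^0$ the periods of $\tau\eta$ are the derivatives along $X$ of the
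periods of $\eta$. Thus the class of $\tau\eta$ is the Gauss--Manin derivative
of $\eta$, and $p_\omega(\tau\eta)$ does not depend on $\tau$. By continuity the
same holds on $\cB$. \QED

\begin{Cor}\label{flat}
Let $a_X:\cE\to\overline M$ and $a'_X:\overline M\to\cE$ be the off-diagonal
blocks of the Gauss--Manin connection over $\cB^0$. The curvature of
$\nabla^{(\omega)}$ is $\tr(a'_Ya_X-a'_Xa_Y)$, and it is holomorphic on $\cB$
for $X,Y\in\Theta_\pi$. If $\omega_\beta$ is the Bergman kernel with vanishing
$\beta$-periods, on a family of smooth curves, then the preferred section is
parallel for $\nabla^{(\omega_\beta)}$.
\end{Cor}

\Proof The formula is the trace of the $\cE$-block of the flatness equation of
the Gauss--Manin connection. It is holomorphic by Theorem \ref{conn}, because
$\Theta_\pi$ is closed under brackets. For $\omega_\beta$, the module $M$
consists of the forms in $W_0$ with zero $\beta$-periods. The $\beta$-periods of
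$\omega_k$ are constant, so $\tau\omega_k\in M$. \QED

\section{Degeneration of Curves and Preferred Sections}

In this section and the next, $\cB$ is a small disc with coordinate $t$, and
$C_0$ is the only singular fibre. The surface $\cC$ may be singular. Fix a
generator $s$ of $\Vd(\gF)$.

Let $\cO^{sn}$ be the sheaf of functions on the normalization of $C_0$ which
take the same value at all points over a given singular point. Put
\[
\nu=\dim\cO^{sn}/\cO_{C_0}.
\]
The curve $C_0$ is {\it seminormal} if $\nu=0$, that is, if each singular point
is the union of the coordinate axes in some $\bC^r$.

We recall semistable reduction. Blow up over the singular points of $C_0$
until the surface is smooth and the special fibre has normal crossings. Let
$n$ be a common multiple of the multiplicities of this fibre, and let $\cC'$ be
the pull-back of $\cC$ under $t=u^n$. It is Cohen--Macaulay with isolated
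singularities, hence normal. Pulling back the blown-up surface, normalizing and
resolving minimally, we obtain $\rho:Y\to\cC'$, where $Y$ is smooth and its
special fibre $Y_0$ is reduced and nodal. The map $\rho$ is an isomorphism away
from the singular points of $C_0$, and the $n$-th roots of unity act on $Y$.

Let $\cE'$ be the pull-back of $\cE$ to the $u$-disc, and let
$\cE_Y\subset\cE'$ be the direct image of the relative dualizing sheaf of $Y$.
Write the elementary divisors of this inclusion as
$u^{n\sigma_1},\ldots,u^{n\sigma_g}$, and put
\[
\sigma=\sigma_1+\cdots+\sigma_g .
\]
We call a symplectic basis $\{\alpha,\beta\}$ {\it adapted} if the span of the
$\beta_i$ contains the vanishing cycles of $Y$. Such bases exist, because the
vanishing cycles are disjoint.

\begin{Thm}\label{pref}
Let $\{\alpha,\beta\}$ vary continuously over a sector with vertex $t=0$.
\begin{enumerate}
\item If the basis is adapted, the preferred section is
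$t^\sigma h(t^{1/n})\,s$, where $h$ is holomorphic at $0$ and $h(0)\ne0$.
\item For any basis it is $t^\sigma(\log t)^{-k}(c+o(1))\,s$, with $c\ne0$ and
an integer $0\le k\le g$.
\item We have $\sigma\ge\nu/6$, and $\sigma=0$ if $\nu=0$.
\end{enumerate}
In particular, for an adapted basis the preferred section has a finite
non-zero limit if and only if $C_0$ is seminormal.
\end{Thm}

\Proof (1) The $\beta_i$ have intersection number zero with the vanishing
cycles, so they can be represented away from the nodes of $Y_0$. Hence the
$\beta$-periods of a section of $\cE_Y$ are holomorphic at $u=0$.

A section of $\omega_{Y_0}$ with zero $\beta$-periods has no residues at the
nodes. It is then a holomorphic form on the normalization $\widetilde Y_0$ whose
periods vanish on a Lagrangian subgroup of $H_1(\widetilde Y_0,\bZ)$, so it is
zero. Thus the matrix of $\beta$-periods is invertible at $u=0$, and
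$\omega_1,\ldots,\omega_g$ is a basis of $\cE_Y$. Since
$\det\cE_Y=u^{n\sigma}\det\cE'$, the assertion follows.

(2) By the nilpotent orbit theorem \cite{Sch}, the period matrix of an adapted
basis is $\Pi=\Lambda\log u+\Pi_0(u)$ with $\Lambda$ constant and $\Pi_0$
holomorphic, and $\Lambda\log u+\Pi_0(0)$ has definite imaginary part for small
$u$. A change of basis divides the preferred section by $\det(P\Pi+Q)$, where
the rows of $(P\ Q)$ span a Lagrangian sublattice. Such a determinant does not
vanish at a symmetric matrix with definite imaginary part. Therefore it is a
non-zero polynomial in $\log u$ of degree at most $g$, up to an error
$O(|u||\log u|^g)$.

(3) The inclusion $\cE_Y\subset\cE'$ is dual to the pull-back map on
$R^1\pi_*\cO$. So the number of positive $\sigma_i$ is the dimension of the
kernel of $H^1(\cO_{C_0})\to H^1(\cO_{Y_0})$. The fibres of $\rho$ are connected
and $Y_0$ is nodal, hence $\rho_*\cO_{Y_0}=\cO^{sn}$. By the Leray sequence our
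kernel is that of $H^1(\cO_{C_0})\to H^1(\cO^{sn})$, which has dimension $\nu$.

The rotation $u\mapsto e^{2\pi\sqrt{-1}/n}u$ acts trivially on $\cE'/u\cE'$.
Filtering $\cE_Y$ by the $\cE_Y\cap u^k\cE'$, we see that its eigenvalues on
$H^0(\omega_{Y_0})$ are the $e^{2\pi\sqrt{-1}\sigma_i}$. This space is an
extension of $H_1(\Gamma,\bC)$ by $H^0(\omega_{\widetilde Y_0})$, where $\Gamma$
is the dual graph. So these numbers and their inverses are the eigenvalues of an
automorphism of the lattice $H^1(\widetilde Y_0,\bZ)\oplus H_1(\Gamma,\bZ)^2$.

Let $\theta_i$ be the distance from $\sigma_i$ to $\bZ$. It follows that
$\prod_{\theta_i\ne0}4\sin^2\pi\theta_i$ is a positive integer. The function
$\log(2\sin\pi\theta)$ is concave and increasing on $(0,1/2]$ and vanishes at
$1/6$. Hence the mean of the non-zero $\theta_i$ is at least $1/6$. Now
$\sigma_i\ge\theta_i$, and a positive integral $\sigma_i$ is at least $1$. \QED

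\section{Singularities of the Connection}

We say that $\nabla^{(\omega)}$ has a pole of order at most $k$ if
$\nabla^{(\omega)}_{t^k\partial_t}$ preserves $\Vd(\gF)$. Since the bundle has
rank one, a regular singularity is the same as a pole of order at most one.
By \eqref{nabla}, for $\eta\in\cE$ we have
\begin{equation}\label{kappa}
\nabla_X^{(\omega+\eta\boxtimes\eta)}-\nabla_X^{(\omega)}=\kappa_X(\eta),
\qquad \kappa_X(\eta)=(\iota_\ell\eta,\eta).
\end{equation}
Up to a constant factor, $\kappa$ is the derivative of the period map.

\begin{Thm}\label{log}
There is a bidifferential $\omega^0$ on $\gF$ such that
\[
\nabla^{(\omega^0)}s=\Bigl(-\frac{\sigma}{t}+\text{\rm holomorphic}\Bigr)dt\otimes s .
\]
Consequently $\nabla^{(\omega)}$ has a regular singularity for every $\omega$ if
and only if $\kappa_{t\partial_t}(\eta)$ is holomorphic for every $\eta\in\cE$.
\end{Thm}

\Proof Take an adapted basis. The $\beta_i$ are then single valued on the
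$u$-disc, and so is the Bergman kernel $\omega_\beta$. Its form $y_b$ is
obtained from a section of the relative dualizing sheaf of $Y$ with polar part
$e_b$, by subtracting the combination of the $\omega_k$ with the same
$\beta$-periods. By the proof of Theorem \ref{pref}(1), this is holomorphic at
$u=0$. Hence the coefficients $c_{ab}$ of $\omega_\beta$ are holomorphic in $u$.

On $C_t$ let $\omega^0$ be the mean of the $n$ kernels $\omega_\beta$ given by
the roots of $u^n=t$. Its coefficients are holomorphic in $t$, so it is a
bidifferential on $\gF$. By Corollary \ref{flat} and Theorem \ref{pref}(1), the
connection form of $\nabla^{(\omega_\beta)}$ is $-\sigma\,dt/t-dh/h$. The
connection depends affinely on the bidifferential, and the mean of the rotations
of $dh/h$ is a holomorphic one-form on the $t$-disc. This proves the formula.
The last assertion follows from \eqref{kappa} and Lemma \ref{bidiff}. \QED

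Suppose now that $\cC$ is smooth. Near a singular point $p$ of $C_0$ we have
$t=f(x,y)$, and $t^k\partial_t$ lifts near $p$ exactly when $f^k$ lies in the
ideal $J=(f_x,f_y)$. By K.~Saito's theorem \cite{Sa}, $f\in J$ if and only if
$f$ is quasi-homogeneous in suitable coordinates.

The dualizing sheaf of $C_0$ is generated at $p$ by $\vartheta=dx/f_y$. Let
$\mathfrak c\subset\bC\{x,y\}$ be the ideal of those $h$ for which $h\vartheta$
has at most simple poles on the normalization. The next lemma is in the spirit
of Varchenko's description \cite{V} of multiplication by $f$ modulo $J$.

\begin{Lem}\label{skoda}
We have $f\mathfrak c\subset J$. In particular $f^2\in J$.
\end{Lem}

\Proof Let $\epsilon:Z\to(\bC^2,0)$ be a log resolution of $f$ and $J$ which
blows up the origin. Let $G$ be the reduced exceptional divisor, $k_E$ the
discrepancy of a component $E$, and $\widetilde C$ the strict transform of
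$f=0$. Skoda's theorem \cite[Theorem 9.6.21]{La} says that $h\in J$ whenever
$\ord_Eh+k_E\ge2\ord_EJ$ for all $E$. Differentiating $f$ along a general arc
transverse to $E$ gives $\ord_Ef\ge\ord_EJ+1$. Hence $f^2\in J$.

Consider the residue sequence
\[
0\to\omega_Z(G)\to\omega_Z(G+\widetilde C)\to\omega_{\widetilde C}(G)\to0 .
\]
As $R^1\epsilon_*\omega_Z=0$, we have
$R^1\epsilon_*\omega_Z(G)=H^1(\omega_G)=\bC$. So the image of
$\epsilon_*\omega_Z(G+\widetilde C)$ has codimension at most one among the forms
with simple poles on $\widetilde C$. It lies in $\mathfrak c\vartheta$, where the
residues add up to zero, and therefore it equals $\mathfrak c\vartheta$.

Thus any $h\in\mathfrak c$ can be changed by a multiple of $f$ so that
$h\,dx\wedge dy/f$ has logarithmic poles on $Z$. This means
$\ord_Eh+k_E+1\ge\ord_Ef$. Then $\ord_E(hf)+k_E\ge2\ord_Ef-1>2\ord_EJ$, and
$hf\in J$. \QED

\begin{Thm}\label{qh}
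Let $\cC$ be smooth. Then every $\nabla^{(\omega)}$ has a pole of order at most
two. All of them have a regular singularity if and only if all singular points
of $C_0$ are quasi-homogeneous.
\end{Thm}

\Proof By Lemma \ref{skoda} the field $X=t^2\partial_t$ lies in $\Theta_\pi$. If
all singular points are quasi-homogeneous, so does $t\partial_t$. By Theorem
\ref{conn}, it only remains to produce a double pole when some point $p_0$ is
not quasi-homogeneous. By \eqref{kappa} it suffices to find $\eta\in\cE$ with
$\kappa_X(\eta)\ne0$ at $t=0$.

A lift $\tau$ of $X$ is tangent to $C_0$. Let $v$ be its restriction. The
residue theorem on the normalization gives
\begin{equation}\label{res}
\kappa_X(\eta)|_{t=0}=-\sum_p\Res_p(\iota_v\eta)\eta ,
\end{equation}
where $p$ runs over the singular points and $\Res_p$ is the sum over the branches
at $p$. Near $p$ put $H=f_y\partial_x-f_x\partial_y$ and
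$\varphi=\iota_v\vartheta$, so that $v=\varphi H$ on $C_0$. We claim that for
$h\in\bC\{x,y\}$
\begin{equation}\label{claim}
h\varphi\in\cO_{C_0,p}\iff hf\in J .
\end{equation}
Recall that $\tau f=f^2$. If $hf=\tau'f$ for a holomorphic field $\tau'$, then
$h\tau-f\tau'$ kills $f$. It is a holomorphic multiple of $H$, since $f_x,f_y$
is a regular sequence, and so $h\varphi$ is regular. Conversely, suppose that
$h\varphi$ is the restriction of a holomorphic function $a$. Then $h\tau-aH$
vanishes on $C_0$, so it equals $f\tau'$ for some $\tau'$, and $\tau'f=hf$.

Put $\lambda_p(h)=\Res_p\varphi h\vartheta$. If $\eta=h\vartheta$ near $p$, the
term of $p$ in \eqref{res} is $\lambda_p(h^2)$. By \eqref{claim} and Lemma
\ref{skoda}, $\lambda_p$ vanishes on $\mathfrak c$. At $p_0$ the function
$\varphi$ is not regular, by \eqref{claim} with $h=1$. The local ring is the
annihilator of the dualizing module under the residue pairing, so
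$\lambda_{p_0}\ne0$. Squares span the local ring, so we can choose $h$ with
$\lambda_{p_0}(h^2)\ne0$.

On the normalization choose a form $\eta$ without residues, which has the same
polar terms of order at least two as $h\vartheta$ over $p_0$, and no other poles.
Over $p_0$ the form $\eta-h\vartheta$ has simple poles whose residues add up to
zero, so it lies in $\mathfrak c\vartheta$. Over the other singular points $\eta$
itself lies in $\mathfrak c\vartheta$. Therefore $\eta\in H^0(\omega_{C_0})$, and
it extends to a section of $\cE$. For this section \eqref{res} equals
$-\lambda_{p_0}(h^2)\ne0$. \QED

\begin{Exmp}
For $y^2=x^3+t$ the field
$\tau=t\partial_t+\frac13x\partial_x+\frac12y\partial_y$ multiplies $dx/y$ by
$-1/6$. So the residue is $-1/6$ for every bidifferential, and $\sigma=\nu/6$.
On the other hand, any family with smooth total space in which $C_0$ has the
singular point $x^5+y^5+x^2y^2=0$ has connections with an irregular singularity.
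\end{Exmp}

\section{Plane Curve Singularities}

The substitution $t\mapsto t^k$ multiplies $\sigma$ by $k$, so an upper bound in
terms of $C_0$ needs a condition on the smoothing. We keep the assumption that
$\cC$ is smooth. For a reduced singular germ $f\in\cO=\bC\{x,y\}$, let
$\cI(f^c)$ be the ideal of those $h$ for which $|h|^2|f|^{-2c}$ is locally
integrable, and put
\[
\sigma(f)=\int_0^1\dim\cO/\cI(f^c)\,dc .
\]
The integrand jumps at the spectral numbers $\alpha<1$, by their multiplicities
\cite{Bu}. So $\sigma(f)=\sum_{\alpha<1}(1-\alpha)$ is the spectral genus of
\cite{EF}. We include a proof of the following known comparison.

\begin{Lem}
The exponent $\sigma$ is the sum of the $\sigma(f)$ over the singular points of
$C_0$.
\end{Lem}

\Proof We have $R^1\rho_*\omega_Y=0$, and the trace maps identify the first
direct images of both dualizing sheaves with the structure sheaf of the disc.
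Hence $n\sigma=\dim\cE'/\cE_Y=\dim\omega_{\cC'}/\rho_*\omega_Y$. Locally $\cC'$
is given by $u^n=f$, so that
$\omega_{\cC'}=\bigoplus_{k=0}^{n-1}\cO\,u^{-k}dx\wedge dy$. The subsheaf
$\rho_*\omega_Y$ consists of the square integrable forms and is stable under the
roots of unity. So it is $\bigoplus_k\cI(f^{k/n})\,u^{-k}dx\wedge dy$. By the
choice of $n$, the ideal $\cI(f^c)$ is constant for $k/n\le c<(k+1)/n$. \QED

\begin{Thm}\label{bound}
Let $f$ be a reduced plane curve germ of multiplicity $m\ge2$ and Milnor number
$\mu$. Then
\[
\frac{\mu-m+1}{8}\le\sigma(f)\le\frac{\mu-m+1}{6}.
\]
Equality holds on the left exactly for the germs $x^2+y^{2k}$, $k\ge1$. It holds
on the right exactly when $f$ has the topological type of
\[
x^m+y^m,\qquad x^m+y^{m+1}\qquad\text{or}\qquad y(x^{m-1}+y^m).
\]
\end{Thm}

For the proof we need a formula for $\sigma(f)$. Blow up the origin $p_0$, and
then in turn the points $p_1,p_2,\ldots$ at which the total transform does not
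have normal crossings. Let $m_i\ge1$ be the multiplicity of the strict transform
at $p_i$, let $E_i$ be the exceptional curve of $p_i$, and let $a_i$ be the order
of $f$ along $E_i$. Write $i\to j$ if $p_i$ lies on the strict transform of
$E_j$. A point $p_i$, $i\ge1$, is {\it free} if there is one such $j$, and a
{\it satellite} if there are two. Let $r_j$ be the number of branches which meet
$E_j$ at the end, and $r=\sum r_j$. Then
\begin{equation}\label{prox}
a_i=m_i+\sum_{j:\,i\to j}a_j,\qquad m_j=r_j+\sum_{i:\,i\to j}m_i .
\end{equation}
Adding up the second relations gives $m=r+\sum_{\rm sat}m_i$. Put
\[
q_0=(m-1)(m-2),\qquad q_i=m_i(m_i-1)\ \ \text{(free)},\qquad
q_i=m_i^2\ \ \text{(satellite)}.
\]
Milnor's formula $\mu=\sum m_i(m_i-1)-r+1$ then reads
\begin{equation}\label{sumq}
\sum_iq_i=\mu-m+1 .
\end{equation}

For positive integers put $[a,b]=\gcd(a,b)^2/ab$. Let $\gamma>0$ be the sum of
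$[a,b]$ over the double points of the final reduced total transform, where $a$
and $b$ are the orders of $f$ along the two curves through the point. This sum
occurs in Tan's formula for $\chi_F$ (see \cite{T}, \cite{LT}), of which the next
lemma is a variant. Finally put
\[
z_i=m_i\Bigl(\sum_{j:\,i\to j}\frac1{a_j}-\frac1{a_i}\Bigr)
+[a_j,a_{j'}]-\sum_{j:\,i\to j}[a_j,a_i],
\]
where the middle term is present only for a satellite on $E_j$ and $E_{j'}$.

\begin{Lem}\label{formula}
We have $12\sigma(f)=\sum_iP_i$, where $P_0=2q_0$ and
\[
P_i=2q_i-(m_i-1)+z_i\ \ \text{\rm(free)},\qquad
P_i=2q_i+z_i\ \ \text{\rm(satellite)}.
\]
Moreover
\begin{equation}\label{main}
12\sigma(f)=2(\mu-m+1)-\sum_{\rm free}(m_i-1)-(\gamma-1).
\end{equation}
\end{Lem}

\Proof Let $E_i^*$ be the total transform of $E_i$. These divisors are pairwise
orthogonal with square $-1$, and the canonical divisor of the resolution $Z$ is
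$K_Z=\sum E_i^*$. For $0\le c<1$ put
\[
D=\sum\lfloor ca_i\rfloor E_i=\sum d_iE_i^*,\qquad
d_i=\lfloor ca_i\rfloor-\sum_{j:\,i\to j}\lfloor ca_j\rfloor .
\]
The ideal $\cI(f^c)$ is the direct image of $\cO(K_Z-D)$. The higher direct
images of $\cO(K_Z-D)$ and $\cO(K_Z)$ vanish \cite[Theorem 9.4.1]{La}. Hence
\[
\dim\cO/\cI(f^c)=\chi(\cO_D(K_Z))=\tfrac12(K_Z\cdot D-D^2)
=\tfrac12\sum_id_i(d_i-1),
\]
and we take $P_i=6\int_0^1d_i(d_i-1)\,dc$.

Put $((x))=x-\lfloor x\rfloor-\frac12$, and let $e\in\{0,1,2\}$ be the number of
$j$ with $i\to j$. By \eqref{prox},
\[
d_i-\tfrac12=cm_i+\tfrac12(e-2)+\sum_{j:\,i\to j}((ca_j))-((ca_i)).
\]
We square this and use the classical integrals
\[
\int_0^1((ca))\,dc=0,\qquad\int_0^1c\,((ca))\,dc=\frac1{12a},\qquad
\int_0^1((ca))((cb))\,dc=\frac{[a,b]}{12}.
\]
The result is
\[
P_i=2m_i^2+3(e-2)m_i+\tfrac32(e-2)^2+\tfrac12(e-2)+z_i .
\]
Since $z_0=-1$, this gives the three stated values.

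Now add up the $z_i$ for $i\ge1$. By \eqref{prox} their first terms give
\[
\sum_{j\ge0}\frac{m_j-r_j}{a_j}-\sum_{i\ge1}\frac{m_i}{a_i}=1-\sum_jr_j[a_j,1].
\]
Blowing up $p_i$ creates the points $E_j\cap E_i$ for $i\to j$, and removes
$E_j\cap E_{j'}$ if $p_i$ is a satellite. So the other terms add up to minus the
sum of $[a_j,a_k]$ over the pairs of exceptional curves which meet at the end.
Thus $\sum_{i\ge1}z_i=1-\gamma$, and \eqref{main} follows from \eqref{sumq}. \QED

{\it Proof of Theorem \ref{bound}}.\quad We begin with the upper bound. If some
free point has $m_i\ge2$, then \eqref{main} and $\gamma>0$ give strict
inequality.

Otherwise the strict transform is smooth after the first blow-up. It meets $E_0$
in $r$ points, with intersection multiplicities $k$ whose sum is $m$. If $k\ge2$,
the point is resolved by $k$ blow-ups. The new curves have orders $j(m+1)$,
$1\le j\le k$, and form a chain whose last member meets both $E_0$ and the
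branch. So the contribution to $\gamma$ is
\[
\gamma_k=\sum_{j=1}^{k-1}\frac1{j(j+1)}+\frac{\gcd(m,k)^2}{mk(m+1)}+\frac1{k(m+1)}
=1-\frac1k+\frac{\gcd(m,k)^2+m}{km(m+1)} .
\]
For $k=1$ this formula gives the correct contribution $1/m$. For $k=m$ it gives
$1$. For $k<m$ we have
\[
\gamma_k-\frac km\ \ge\ 1-\frac1k+\frac1{km}-\frac km=\frac{(k-1)(m-k-1)}{km}\ \ge\ 0,
\]
with equality throughout exactly for $k=1$ and $k=m-1$. Hence $\gamma\ge1$, and
\eqref{main} gives the upper bound. Equality holds exactly for the partitions
$(1,\ldots,1)$, $(m)$ and $(m-1,1)$ of $m$, which are the three listed types.

For the lower bound, by \eqref{sumq} it suffices to prove $P_i\ge\frac32q_i$ for
each $i$. This is clear for $i=0$, with equality only if $m=2$. For a free point
on $E_j$,
\[
z_i=\frac{m_i^2-\gcd(a_j,m_i)^2}{a_ja_i}\ge0,\qquad
P_i-\tfrac32q_i=\tfrac12(m_i-1)(m_i-2)+z_i\ge0 .
\]

For a satellite we shall show the strict inequality, which is $z_i>-m_i^2/2$. Let
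$a\ge a'\ge2$ be the orders along the two curves through $p_i$, and put
$b=a_i=a+a'+m_i$. Then
\[
z_i>\frac1{a'}-[a,b]-[a',b].
\]
Since $[a,b]+[a',b]\le(a+a')/b<1$, we may assume $m_i=1$. Note that $1/[a,b]$ is
the product of the numerator and the denominator of $b/a$ in lowest terms, and
likewise for $a'$. As $b/a'>2$, we have $[a',b]\le1/3$. So we are done if
$[a,b]\le1/6$. If $[a,b]>1/6$, then $b/a>1$ is an integer. Since $b\le2a+1$, this
forces $b=2a$ and $a'=a-1$. Then $[a,b]=1/2$ and $[a',b]\le4/(a'b)\le1/a'$, so
again $z_i>-1/2$.

Equality on the left thus requires $m=2$ and no satellites, so $r=2$ and $f$ is
$x^2+y^{2k}$ in suitable coordinates. For these germs all $m_i$ equal $2$ and all
$a_i$ are even, so equality does hold. \QED

\begin{Cor}
Every reduced singular plane curve germ satisfies $\sigma(f)\le(\mu-1)/6$, with
equality only for the node and the ordinary cusp.
\end{Cor}

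\begin{Rmk}
For a projective degeneration of curves with smooth K\"ahler total space and
reduced special fibre, \cite[section 3]{EF} shows that the logarithm of the
determinant of the Laplacian on $C_t$ is
$\sum_p(\mu_p/6-\sigma(f_p))\log|t|^2+O(\log\log|t|^{-1})$. By Theorem
\ref{bound} the determinant is $O(|t|^{\sum_p(m_p-1)/3-\varepsilon})$ for every
$\varepsilon>0$. This removes the restriction on the singularities in the second
part of \cite[Theorem C]{EF}, and improves its exponent.
\end{Rmk}

\section{Non-abelian Vacua}

Let $\gX$ be an $N$-pointed reduced curve $C$ as in Definition \ref{family}. Fix
a simple Lie algebra $\gog$, a level, and weights $\vec\lambda$ of this level at
the marked points. Let $\cH_{\vec\lambda}$ be the tensor product of the
corresponding integrable modules. The space $\cV^\dagger_{\vec\lambda}(\gX)$
consists of the functionals on $\cH_{\vec\lambda}$ which are invariant under
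$\gog\otimes A$. By \cite{TUY}, for nodal curves its dimension depends only on
the genus and the weights, and obeys the factorization rule. We call this
dimension the Verlinde number. Principal bundles on arbitrary singular curves are
studied with a view to these spaces in \cite{BF}, and the exceptional behaviour
of $E_8$ on the cuspidal cubic appears in \cite{FM}.

\begin{Thm}\label{nonab}
The dimension of $\cV^\dagger_{\vec\lambda}(\gX)$ is the Verlinde number for all
$\gog$, all levels and all $\vec\lambda$ if and only if $C$ is smooth or nodal.
For any other curve it is larger, either for $E_8$ at level one or for
$\mathfrak{sl}_2$ at level two and suitable weights.
\end{Thm}

\Proof Let $\widetilde\gX$ be the normalization, on which we also mark the points
over the singular points, with local coordinates $z_i$. For weights $\vec\mu$ at
these points put
$\Gamma_{\vec\mu}=\cV^\dagger_{\vec\lambda,\vec\mu}(\widetilde\gX)$, and consider
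\[
\bigoplus_{\vec\mu}\Gamma_{\vec\mu}\otimes\cH_{\vec\mu}\to\cH_{\vec\lambda}^*,
\qquad\Phi\otimes h\mapsto\Phi(\,\cdot\otimes h).
\]
Every component contains an old marked point. So Laurent series at the new points
can be approximated to any order by functions with poles only at marked points.
By the gauge condition, the kernel of our map is therefore a submodule for the
affine algebras at the new points. The $\cH_{\vec\mu}$ are irreducible and pairwise
non-isomorphic, so a non-zero kernel would contain some
$\Phi\otimes\cH_{\vec\mu}$ with $\Phi\ne0$. This is absurd, and the map is
injective.

Let $U_{\vec\mu}\subset\cH_{\vec\mu}$ be the subspace killed by
$\gog\otimes\cO_{C,p}$ for all singular points $p$. The image of
$\Gamma_{\vec\mu}\otimes U_{\vec\mu}$ lies in $\cV^\dagger_{\vec\lambda}(\gX)$, so
\begin{equation}\label{lower}
\dim\cV^\dagger_{\vec\lambda}(\gX)\ge
\sum_{\vec\mu}\dim\Gamma_{\vec\mu}\cdot\dim U_{\vec\mu}.
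\end{equation}

Suppose first that a point $p$ with $r$ branches is not seminormal. By Nakayama's
lemma the vectors $(df/dz_i(0))_i$, $f\in\cO_{C,p}$, do not fill $\bC^r$. Choose
$v\ne0$ orthogonal to all of them. Take $E_8$ at level one. The only weight is
$0$, and all Verlinde numbers are $1$. Let $J^a$ be an orthonormal basis of
$\gog$, and let an upper index $(i)$ indicate the branch. Put
\[
h=2\sum_iv_i^2L^{(i)}_{-2}|0\rangle
+\sum_{i\ne j}v_iv_j\sum_aJ^{a,(i)}_{-1}J^{a,(j)}_{-1}|0\rangle\ne0 .
\]
This vector is killed by the diagonal $\gog$ and by all $J^{a,(i)}_n$ with
$n\ge2$, while
\[
J^{a,(i)}_1h=2v_i\sum_jv_jJ^{a,(j)}_{-1}|0\rangle .
\]
By the choice of $v$ we get $h\in U_{\vec0}$. Also $|0\rangle\in U_{\vec0}$, so the
right side of \eqref{lower} is at least $2$.

Now let $C$ be seminormal, with a point $p$ which has at least three branches.
Take $\mathfrak{sl}_2$ at level two. Replace each singular point by a copy of
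$\bP^1$ attached to its branches. This gives a nodal curve of the same genus. By
factorization, the Verlinde number is obtained from the right side of
\eqref{lower} on replacing $\dim U_{\vec\mu}$ by a product of dimensions of vacua
on these lines. Each factor is at most the dimension of the $\gog$-invariants in
the tensor product of the finite-dimensional representations. The product of
these spaces of invariants lies in $U_{\vec\mu}$.

Let $\vec\mu$ be the adjoint weight on three branches at $p$, and zero elsewhere.
At level two, two adjoint weights fuse to the zero weight only. So the vacua on
the line at $p$ vanish, whereas the Lie bracket is a non-zero invariant. Choose
$\vec\lambda$ to consist of zero and adjoint weights, so that each component of
$\widetilde\gX$ carries an even number of adjoint weights. Then
$\Gamma_{\vec\mu}\ne0$, and \eqref{lower} exceeds the Verlinde number. \QED

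So for a smoothing of any curve with a singularity other than a node, some sheaf
of dual non-abelian vacua fails to be locally free. The ghost vacua, by Theorem
\ref{line}, always form a line bundle.

\end{document}
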